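\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\aff}{aff}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\kk}{\Bbbk}

\begin{document}

\title[Cocycles that force a transversal]{Schubert cocycles that force a transversal to a family of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a finite family $\F$ of convex compacta in $\R^d$, consider the space $\T_m(\F)$ of $m$-planes that meet all its members. Montejano and Karasev showed that if $\F$ has $\rho+k+1$ members and one particular Schubert cocycle is nonzero on $\T_m(\F)$, then some $\rho$-plane meets all the members.

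We determine all mod $2$ characteristic classes that have this property for every $d$. We also strengthen the conclusion to an equivalence: for a family of at most $\lambda_{\rho+1}+\rho+1$ sets, the cocycle $[\lambda_1,\ldots,\lambda_m]$ is nonzero on $\T_m(\F)$ if and only if $[\lambda_1,\ldots,\lambda_\rho]$ is nonzero on $\T_\rho(\F)$. Further, we describe the whole mod $2$ cohomology of $\T_m(\F)$, additively, through the affine dependencies of $\F$. Finally, we show that the optimal dimension-free bound on the size of the family can be exceeded when $d$ is small.
\end{abstract}

\maketitle

\section{Introduction}

We begin with notation. A \emph{family} is a finite indexed collection of nonempty compact convex sets, and cohomology is \v Cech cohomology with coefficients in $\mathbb Z_2$. We write $G(d,m)$ for the Grassmannian of linear $m$-subspaces of $\R^d$.

\begin{defn}
An affine $m$-plane is an \emph{$m$-transversal} to a family $\F$ in $\R^d$ if it meets each set of $\F$. The compact space of all such planes is denoted by $\T_m(\F)$. Here $0\le m\le d$.
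\end{defn}

The ring $H^*(G(\infty,m))=\mathbb Z_2[w_1,\ldots,w_m]$ has an additive basis of Schubert cocycles
$$
[\lambda]=[\lambda_1,\ldots,\lambda_m],\qquad 0\le\lambda_1\le\dots\le\lambda_m.
$$
Those with $\lambda_m\le d-m$ restrict to a basis of $H^*(G(d,m))$, and the others restrict to zero. A class is \emph{nonzero on $\T_m(\F)$} if it has nonzero pullback under the map that sends a plane to its direction. Our $[\lambda_1,\ldots,\lambda_m]$ corresponds to $[0,\lambda_1,\ldots,\lambda_m]$ in~\cite{mk}, where affine planes are treated as points of $G(d+1,m+1)$. We abbreviate $l$ equal entries $c$ by $c^l$.

\begin{defn}[\cite{mk}]
Let $0\le\rho<m$ and $1\le k\le d-m$. If $[0^\rho,k^{m-\rho}]$ is nonzero on $\T_m(\F)$, then $\F$ is said to have a \emph{topological $\rho$-transversal of index $(m,k)$}.
\end{defn}

\begin{thm*}[Montejano and Karasev {\cite[Theorem~1]{mk}}]
For families of $\rho+k+1$ sets, a topological $\rho$-transversal of index $(m,k)$ guarantees a $\rho$-transversal.
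\end{thm*}

Our first result allows any Schubert cocycle in the hypothesis, and says exactly what it measures about the $\rho$-transversals. The cocycle with no entries is understood as $1$.

\begin{thm}
\label{truncation}
Let $0\le\rho<m<d$ and $0\le\lambda_1\le\dots\le\lambda_m\le d-m$. For a family $\F$ of at most $\lambda_{\rho+1}+\rho+1$ sets in $\R^d$,
$$
[\lambda_1,\ldots,\lambda_m]\big|_{\T_m(\F)}\ne0
\quad\Longleftrightarrow\quad
[\lambda_1,\ldots,\lambda_\rho]\big|_{\T_\rho(\F)}\ne0.
$$
In particular, the condition on the left implies that $\F$ has a $\rho$-transversal.
\end{thm}

The theorem of Montejano and Karasev is the case $\lambda=(0^\rho,k^{m-\rho})$. One now wants the complete list of classes that force a $\rho$-transversal. For $1\le r\le m$ put
$$
\lambda^*_r=\max\{\lambda_{i_1}+\dots+\lambda_{i_g} : g\ge1,\ i_1,\ldots,i_g\ge1,\ i_1+\dots+i_g=r\},
$$
where the indices may repeat.

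\begin{thm}
\label{classification}
Let $0\le\rho<m$ and $k\ge1$, and write $\alpha\in H^*(G(\infty,m))$ as a sum of distinct Schubert cocycles. The following are equivalent.

\begin{enumerate}
\item[(a)] For every $d>m$, every family $\F$ of $\rho+k+1$ sets in $\R^d$ with $\alpha$ nonzero on $\T_m(\F)$ has a $\rho$-transversal.
\item[(b)] Every summand $[\lambda]$ of $\alpha$ satisfies $\lambda^*_{\rho+1}\ge k$.
\end{enumerate}
If \textup{(b)} fails, then there are counterexamples to \textup{(a)} for all sufficiently large $d$.
\end{thm}

For example ($\rho=1$, $m=k=3$), the cocycle $[\lambda_1,\lambda_2,\lambda_3]$ forces a line transversal to five sets exactly when $\lambda_2\ge3$ or $\lambda_1\ge2$. So $[1,3,3]$ does. It is not in the ideal generated by the cocycles of the form $[0^i,c^{3-i}]$ with the same property, since the degree $7$ part of that ideal is spanned by
$$
w_1[0,3,3]=[1,3,3]+[0,3,4]\quad\text{and}\quad w_1[2,2,2]=[2,2,3].
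$$

For $\lambda=(0^\rho,k^{m-\rho})$ we have $\lambda^*_r=k\lfloor r/(\rho+1)\rfloor$. Hence Theorem~\ref{classification} shows what a topological transversal gives for a family of any size.

\begin{cor}
\label{any-size}
Let $\rho\le t<m$. If $\F$ has a topological $\rho$-transversal of index $(m,k)$ and
$$
|\F|\le t+1+k\left\lfloor\frac{t+1}{\rho+1}\right\rfloor,
$$
then $\F$ has a $t$-transversal. For all $\rho,t,m,k$ this bound is best possible once $d$ is sufficiently large.
\end{cor}

The new part of this corollary is the optimality; the bound itself also follows from~\cite{mk} by splitting the family. The assumption that $d$ is large cannot be dropped. In Section~\ref{small-sec} we prove a better bound for small $d$, though we do not know the exact bound for each fixed $d$.

The next theorem takes into account all the cohomology of $\T_m(\F)$, including the classes that do not come from the Grassmannian.

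\begin{defn}
Let $\F=\{C_1,\ldots,C_n\}$ and $E=\{x\in\R^n:\sum x_i=0\}$. For $0\le j\le n-1$ the \emph{space of dependencies} $\D_j(\F)$ consists of the linear subspaces $K\subseteq E$ of codimension $j$ for which there are points $a_i\in C_i$ with $\sum x_ia_i=0$ for all $x\in K$.
\end{defn}

Thus $\D_j(\F)$ is nonempty exactly when $\F$ has a transversal of dimension at most $j$. We write $V\langle s\rangle$ for a graded vector space $V$ with all degrees raised by $s$, and we put $G(a,b)=\emptyset$ for $b>a$.

\begin{thm}
\label{decomposition}
Let $\F$ be a family of $p+1$ sets in $\R^d$, and let $0\le m\le d$. If $p\le d$, then there is an isomorphism of graded vector spaces
$$
H^*(\T_m(\F))\cong\bigoplus_{j=0}^{\min(m,p)}H^*(\D_j(\F))\otimes H^*(G(d-p,m-j))\langle(m-j)(p-j)\rangle.
$$
If $p\ge d$, then
$$
H^*(\D_m(\F))\cong\bigoplus_{j=0}^{m}H^*(\T_j(\F))\otimes H^*(G(p-d,m-j))\langle(m-j)(d-j)\rangle.
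$$
\end{thm}

The term $j=m$ of the second sum is $H^*(\T_m(\F))$. So in both cases the Betti numbers of the spaces $\D_j(\F)$, when finite, determine those of $\T_m(\F)$. For $\rho+2$ sets without a $\rho$-transversal the first sum reduces to $H^*(G(d-\rho-1,m-\rho-1))$, which is the cohomological content of~\cite[Theorem~2]{mk}. In Section~\ref{dimension-sec} we use Theorem~\ref{decomposition} to show that any nonzero cohomology class of $\T_m(\F)$ of high enough degree forces a $\rho$-transversal.

Homological conditions on spaces of transversals were studied before~\cite{mk} in~\cite{abmos,bm}. Bracho, Montejano and Oliveros~\cite{bmo} compared $\T_m(\F)$ with a space of point configurations, and the spaces $\D_j(\F)$ are a dual form of their idea. The colorful consequences obtained in~\cite{mk} were later strengthened by other methods in~\cite{hol,dhl}, and a criterion for transversals of a different kind is given in~\cite{ms}.

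We borrow two ideas from algebraic geometry. Pragacz~\cite{pra} described the Schur classes supported on a degeneracy locus. The forward implication of Theorem~\ref{truncation} combines his push-forward argument with the approach of~\cite{mk}. Theorem~\ref{decomposition} is a topological analogue of Jiang's formula~\cite{jiang} for Chow groups of Quot schemes, and it cuts Young diagrams in the same way. His assumption on the dimensions of the degeneracy loci is not available for convex sets, so we give a separate proof.

\section{Schubert cocycles and Schur classes}
\label{schur-sec}

The facts recalled here can be found in~\cite{chern}, \cite[Chapter~I]{mac} and~\cite{fp}. Vector bundles are real, their bases are compact metrizable, and $e(\xi)$ is the top Stiefel--Whitney class of $\xi$.

A \emph{symbol} is a finite nondecreasing sequence of nonnegative integers, that is, a partition written backwards. We write $|\lambda|$ for the sum of the entries, $(\mu,\nu)$ for a concatenation, and $\lambda+c$ for the result of adding $c$ to every entry. Symbols of different lengths are padded with zeros on the left before they are added or compared.

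\begin{defn}
For a symbol $\lambda$ of length $m$ with $\lambda_m\le d-m$, the \emph{Schubert variety} is
$$
\Omega_\lambda=\{L\in G(d,m):\dim(L\cap\R^{\lambda_i+i})\ge i\ \text{ for } i=1,\ldots,m\}.
$$
\end{defn}

The mod $2$ fundamental cycles of these varieties form a basis of homology, and the cocycles $[\lambda]$ form the dual basis. If $|\lambda|+|\mu|=m(d-m)$, then $[\lambda][\mu]$ is nonzero on $G(d,m)$ exactly when $\lambda_i+\mu_{m+1-i}=d-m$ for all $i$.

\begin{defn}
The \emph{Schur class} of a bundle $\xi$ is
$$
s_\lambda(\xi)=\det\big(\bar w_{\lambda_i+i-j}(\xi)\big)_{i,j},\qquad\text{where }\bar w(\xi)=w(\xi)^{-1}.
$$
\end{defn}

This is the Schur polynomial of the Stiefel--Whitney roots of $\xi$. It is not affected by leading zeros of $\lambda$, and it vanishes if $\lambda$ has more nonzero entries than the rank of $\xi$. For the tautological bundle $\gamma$ over $G(d,m)$, the Giambelli formula says that $[\lambda]=s_\lambda(\gamma)$. We need the standard identities
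\begin{align}
s_{\lambda+c}(\xi)&=e(\xi)^c s_\lambda(\xi)\quad\text{if the length of $\lambda$ is the rank of $\xi$},\label{shift}\\
s_\lambda(\xi\oplus\eta)&=\sum_{\kappa\le\lambda}s_{\lambda/\kappa}(\xi)\,s_\kappa(\eta),\label{sum}\\
s_\lambda(\xi)s_\mu(\xi)&=s_{\lambda+\mu}(\xi)+\text{lower terms}.\label{leading}
\end{align}
In~\eqref{sum} the order is componentwise and $s_{\lambda/\kappa}$ is a skew Schur polynomial. In~\eqref{leading} the lower terms are Schur classes whose partitions are strictly below $\lambda+\mu$ in the dominance order. Also, if $K$ has rank $c$ and $K\oplus Q$ is trivial, then $\bar w(Q)=w(K)$ vanishes above degree $c$. The determinant defining $s_{(c^h)}(Q)$ is then triangular, and
\begin{equation}
\label{rectangle}
s_{(c^h)}(Q)=e(K)^h.
\end{equation}

\begin{lem}
\label{zero-set}
Let $Z\subseteq X$ be the zero set of a section of a bundle $\eta$, and let $\beta\in H^*(X)$. If $\beta\, e(\eta)\ne0$, then $\beta|_Z\ne0$.
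\end{lem}

\begin{proof}
If $\beta|_Z=0$, then $\beta$ vanishes on an open neighborhood of $Z$, by the continuity of \v Cech cohomology. The class $e(\eta)$ vanishes on $X\setminus Z$. These two open sets cover $X$, so the product is zero.
\end{proof}

Both parts of the next lemma are classical for Chern classes; the first is due to J\'ozefiak, Lascoux and Pragacz, see~\cite[Chapter~4]{fp}. We denote integration along the fiber of $\pi$ by $\pi_!$.

\begin{lem}
\label{gysin}
Let $\xi$ be a bundle of rank $m$ over $X$.

\begin{enumerate}
\item[(a)] Let $\pi:G_\rho(\xi)\to X$ be the bundle of $\rho$-subspaces of $\xi$, with tautological subbundle $R$ and quotient $Q=\pi^*\xi/R$. If $\lambda=(\mu,\nu)$ is a symbol of length $m$ and $\mu$ has length $\rho$, then
$$
\pi_!\big(s_\mu(R)\,s_{\nu+\rho}(Q)\big)=s_\lambda(\xi).
$$
\item[(b)] Let $0\le j\le m$ and $c\ge0$. Let $\pi:X\times G(j+c,c)\to X$ be the projection, $K$ the tautological bundle of the second factor, and $Q=\R^{j+c}/K$. If $\mu$ is a symbol of length $j$ with entries at most $c$, then
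$$
\pi_!\big(s_\mu(Q)\,e(\Hom(K,\xi))\big)=s_{(\mu,c^{m-j})}(\xi).
$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $x_1,\ldots,x_m$ be the Stiefel--Whitney roots on the bundle of complete flags of $\xi$. Integration over the projectivization of $\xi$ sends $x_1^i$ to $\bar w_{i-m+1}(\xi)$. Iterating this as in the complex case, one finds that integration over the flags antisymmetrizes an integer polynomial in the $x_i$, divides it by the Vandermonde determinant, and reduces it mod $2$. So it sends $\prod_i x_i^{\lambda_i+i-1}$ to $s_\lambda(\xi)$. Over $G_\rho(\xi)$, the flag bundle of $\xi$ is the fiber product of the flag bundles of $R$ and $Q$. Integrating the same monomial over these two first gives $s_\mu(R)s_{\nu+\rho}(Q)$, and the formula follows.

(b) Since $\bar w(Q)=w(K)$, a Schur class of $K$ equals the Schur class of $Q$ for the conjugate partition. The dual Cauchy identity~\cite[I.4, Example~5]{mac} therefore reads
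$$
e(\Hom(K,\xi))=\sum_\kappa s_\kappa(\xi)\,s_{(c-\kappa_m,\ldots,c-\kappa_1)}(Q),
$$
where $\kappa$ runs over the symbols of length $m$ with entries at most $c$. The map $K\mapsto K^\perp$ identifies $Q$ with the tautological bundle of $G(j+c,j)$. By the duality of Schubert cocycles, after multiplication by $s_\mu(Q)$ and integration only the term $\kappa=(\mu,c^{m-j})$ remains.
\end{proof}

\section{The spaces of transversals and dependencies}
\label{spaces-sec}

Let $\F=\{C_1,\ldots,C_n\}$, $p=n-1=\dim E$, and $P=C_1\times\dots\times C_n$. A point $a\in P$ defines a linear map
$$
A_a:E\to\R^d,\qquad A_a(x)=\sum_{i=1}^n x_ia_i.
$$
The image of $A_a$ is the direction of the plane $\aff\{a_1,\ldots,a_n\}$. So $\F$ has a transversal of dimension at most $t$ if and only if some $A_a$ has rank at most $t$.

\begin{defn}
We define the compact spaces
\begin{align*}
Y_m(\F)&=\{(a,L)\in P\times G(d,m):\im A_a\subseteq L\},\\
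W_j(\F)&=\{(a,K)\in P\times G(p,p-j):K\subseteq\ker A_a\},
\end{align*}
where $E$ is identified with $\R^p$.
\end{defn}

\begin{lem}
\label{models}
The maps
$$
Y_m(\F)\to\T_m(\F),\ (a,L)\mapsto a_1+L,\qquad W_j(\F)\to\D_j(\F),\ (a,K)\mapsto K,
$$
induce isomorphisms in cohomology. The first takes $[\lambda]$ to $s_\lambda(\gamma)$.
\end{lem}

\begin{proof}
Both maps are continuous surjections of compacta. The fiber over a plane $H$ is $\prod_i(H\cap C_i)$, and the fiber over $K$ is $\{a\in P:A_a|_K=0\}$. These sets are convex, so the Vietoris--Begle theorem applies. The last claim holds because $L$ is the direction of $a_1+L$.
\end{proof}

\section{Proof of Theorem~\ref{truncation}}

We first prove a statement about bundles, which is used again in Section~\ref{small-sec}.

\begin{lem}
\label{degeneracy}
Let $\xi$ be a bundle of rank $m$ over $X$, and let $\varphi:X\times\R^p\to\xi$ be a morphism of bundles. Let $0\le\rho<m$, and let $\lambda$ be a symbol of length $m$ with $p\le\lambda_{\rho+1}+\rho$ and $s_\lambda(\xi)\ne0$. Then $s_{(\lambda_1,\ldots,\lambda_\rho)}(R)$ is nonzero on
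$$
Z=\{(x,R)\in G_\rho(\xi):\im\varphi_x\subseteq R\}.
$$
In particular, some $\varphi_x$ has rank at most $\rho$.
\end{lem}

\begin{proof}
Write $\lambda=(\mu,\nu)$ as in Lemma~\ref{gysin}(a). All entries of $\nu+\rho$ are at least $p$, so~\eqref{shift} gives
$$
s_\mu(R)\,s_{\nu+\rho}(Q)=s_\mu(R)\,e(Q)^p\,s_{\nu+\rho-p}(Q).
$$
The image of this class under $\pi_!$ is $s_\lambda(\xi)\ne0$. Hence $s_\mu(R)e(Q)^p\ne0$. The composition of $\varphi$ with the projection to $Q$ is a section of $\Hom(\R^p,Q)\cong Q^{\oplus p}$, and its zero set is $Z$. It remains to apply Lemma~\ref{zero-set}.
\end{proof}

Now let $\F$ and $\lambda=(\mu,\nu)$ be as in the theorem, with $\mu=(\lambda_1,\ldots,\lambda_\rho)$. Consider the space
$$
Z=\{(a,R,L)\in P\times G(d,\rho)\times G(d,m):\im A_a\subseteq R\subseteq L\},
$$
which projects to both $Y_m(\F)$ and $Y_\rho(\F)$. By Lemma~\ref{models} we may use these two spaces in place of $\T_m(\F)$ and $\T_\rho(\F)$.

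Suppose that $s_\lambda(\gamma)\ne0$ on $Y_m(\F)$. The maps $A_a$ form a morphism from the trivial bundle with fiber $E$ to $\gamma$, and $\dim E=|\F|-1\le\lambda_{\rho+1}+\rho$. By Lemma~\ref{degeneracy}, $s_\mu(R)\ne0$ on $Z$. This class is pulled back from $Y_\rho(\F)$, so it is nonzero there too.

Conversely, suppose that $s_\mu(R)\ne0$ on $Y_\rho(\F)$. The map $Z\to Y_\rho(\F)$ is a Grassmann bundle with fiber $G(d-\rho,m-\rho)$ and tautological bundle $Q=\gamma/R$. By the Leray--Hirsch theorem, $H^*(Z)$ is a free $H^*(Y_\rho(\F))$-module with basis $s_\kappa(Q)$, where $\kappa$ has length $m-\rho$ and entries at most $d-m$. By~\eqref{sum},
$$
s_\lambda(\gamma)=\sum_{\kappa\le\lambda}s_{\lambda/\kappa}(R)\,s_\kappa(Q)\quad\text{on }Z,
$$
and each $s_\kappa(Q)$ here is either zero or an element of this basis. The diagram of $\nu$ consists of the $m-\rho$ longest rows of the diagram of $\lambda$. So the coefficient of $s_\nu(Q)$ is $s_{\lambda/\nu}(R)=s_\mu(R)\ne0$. Thus $s_\lambda(\gamma)$ is nonzero on $Z$, and therefore on $Y_m(\F)$. \qed

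\section{Proof of Theorem~\ref{classification}}

Put $n=\rho+k+1$. Assume (b), and let $\alpha$ be nonzero on $\T_m(\F)$. Then some summand $[\lambda]$ is nonzero on $\T_m(\F)$; in particular $\lambda_m\le d-m$. Choose $i_1+\dots+i_g=\rho+1$ with $\lambda_{i_1}+\dots+\lambda_{i_g}\ge k$. Since $n\le\sum_l(\lambda_{i_l}+i_l)$, we can split $\F$ into parts $\F_1,\ldots,\F_g$ with $|\F_l|\le\lambda_{i_l}+i_l$. For each nonempty part, $[\lambda]$ is nonzero on $\T_m(\F_l)\supseteq\T_m(\F)$, so $\F_l$ has an $(i_l-1)$-transversal by Theorem~\ref{truncation}. The affine hull of these planes has dimension at most $\sum_l i_l-1=\rho$. This proves (a).

Now assume that a summand $[\lambda]$ of $\alpha$ has $\lambda^*_{\rho+1}<k$. We construct a counterexample. First we choose $n$ points in every $L\in\Omega_\lambda$ with few affine dependencies. Then we enclose these configurations in finitely many families of small balls, and take the join of the families.

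\begin{defn}
A sequence $u_1,\ldots,u_n$ of points in an $m$-dimensional affine space is \emph{admissible} if
$$
\dim\aff\{u_s:s\in S\}\ge i
$$
whenever $1\le i\le m$, $S\subseteq\{1,\ldots,n\}$ and $|S|>\lambda_i+i$.
\end{defn}

This condition is open and invariant under affine isomorphisms.

\smallskip
\emph{The configurations.} Let $D=\lambda_m+m$ and $\Omega=\Omega_\lambda\subseteq G(D,m)$. For $s=1,\ldots,n$ and $L\in\Omega$, let $u_s(L)$ be the orthogonal projection of $v_s=(s,s^2,\ldots,s^D)$ to $L$.

We claim that $u_1(L),\ldots,u_n(L)$ is admissible. Let $|S|>\lambda_i+i$, and put $V=L\cap\R^{\lambda_i+i}$, so that $\dim V\ge i$. For nonzero $y\in V$ the function
$$
s\mapsto\langle y,u_s(L)\rangle=\langle y,v_s\rangle
$$
is a nonconstant polynomial of degree at most $\lambda_i+i$. It is therefore not constant on $S$. Hence the projections to $V$ of the points $u_s(L)$, $s\in S$, affinely span $V$, and the claim follows.

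\smallskip
\emph{The family.} Given $L_0\in\Omega$, choose a linear map $f:\R^D\to\R^m$ that is bijective on $L_0$. Choose closed balls of positive radius around the $n$ points $f(u_s(L_0))$, so small that every selection of one point from each ball is admissible. For $L$ close to $L_0$, the map $f$ is bijective on $L$ and takes each $u_s(L)$ into the corresponding ball.

By compactness we obtain an open cover $U_1,\ldots,U_q$ of $\Omega$, linear maps $f_l:\R^D\to\R^m$, and balls $B_{s,l}\subset\R^m$ such that

\begin{enumerate}
\item[(i)] every sequence in $B_{1,l}\times\dots\times B_{n,l}$ is admissible;
\item[(ii)] if $L\in U_l$, then $f_l|_L$ is bijective and $f_l(u_s(L))\in B_{s,l}$ for all $s$.
\end{enumerate}

Our ambient space is the affine hyperplane
$$
\Pi=\Big\{(z_l,t_l)_{l=1}^q\in(\R^m\times\R)^q:\ \sum_l t_l=1\Big\},
$$
and $\F$ consists of the sets
$$
C_s=\Big\{(t_lb_l,t_l)_{l=1}^q:\ t_l\ge0,\ \sum_l t_l=1,\ b_l\in B_{s,l}\Big\},\qquad s=1,\ldots,n.
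$$
The set $C_s$ is the convex hull of copies of $B_{s,1},\ldots,B_{s,q}$ placed in the $q$ coordinate blocks. So it is compact and convex.

\smallskip
\emph{The class $\alpha$ is nonzero on $\T_m(\F)$.} Take a partition of unity $\theta_1,\ldots,\theta_q$ subordinate to the cover. For $L\in\Omega$ consider the affine map
$$
\psi_L:L\to\Pi,\qquad\psi_L(y)=\big(\theta_l(L)f_l(y),\,\theta_l(L)\big)_{l=1}^q.
$$
By (ii) it is injective, and $\psi_L(u_s(L))\in C_s$ for all $s$. So $L\mapsto\psi_L(L)$ is a continuous map $\Omega\to\T_m(\F)$. The linear parts of the maps $\psi_L$ identify the pullback of the bundle of directions with $\gamma|_\Omega$. Hence the pullback of $\alpha$ is $\alpha|_\Omega$. This class is nonzero, because $[\lambda]$ is the only summand of $\alpha$ with nonzero value on the fundamental cycle of $\Omega$.

\smallskip
\emph{There is no $\rho$-transversal.} Suppose that points
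$$
a_s=(t_{s,l}b_{s,l},\,t_{s,l})_{l=1}^q\in C_s,\qquad b_{s,l}\in B_{s,l},
$$
lie in a $\rho$-plane. Then their linear span in $(\R^m\times\R)^q$ has dimension at most $\rho+1$. Let $S_l$ be the set of those $s$ for which $l$ is the least index with $t_{s,l}>0$. These sets partition $\{1,\ldots,n\}$. For each nonempty $S_l$ put
$$
i_l=1+\dim\aff\{b_{s,l}:s\in S_l\},
$$
and select $i_l$ indices $s\in S_l$ for which the vectors $(b_{s,l},1)$ are linearly independent.

For $s\in S_l$, the vector $a_s$ vanishes in the blocks before the $l$th, and its $l$th block is a nonzero multiple of $(b_{s,l},1)$. Looking at the blocks in increasing order, we see that all the selected vectors $a_s$ together are linearly independent. So $\sum_l i_l\le\rho+1$, and in particular each $i_l\le m$. Now (i) gives $|S_l|\le\lambda_{i_l}+i_l$. Adding terms equal to $1$ to the sequence $(i_l)$ until its sum is $\rho+1$ shows that $\sum_l\lambda_{i_l}\le\lambda^*_{\rho+1}$. Therefore
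$$
n=\sum_l|S_l|\le\lambda^*_{\rho+1}+\rho+1<k+\rho+1=n,
$$
a contradiction.

Finally, embed $\Pi$ affinely in $\R^d$ for any $d\ge q(m+1)$. The last two arguments are unchanged, so we have a counterexample for every such $d$. \qed

\medskip
The same proof handles finitely many classes $\alpha_1,\ldots,\alpha_N$ at once. Their simultaneous nonvanishing forces a $\rho$-transversal in every dimension if and only if, for each choice of one summand from every $\alpha_j$, the componentwise maximum $\lambda$ of the chosen symbols has $\lambda^*_{\rho+1}\ge k$. Indeed, in the first part of the proof we may use a different cocycle for each $\F_l$. In the second part, $\Omega_\lambda$ contains the Schubert varieties of all the chosen symbols.

\section{Proof of Theorem~\ref{decomposition}}

Convexity is needed only in Lemma~\ref{models}. The rest is a statement about an arbitrary continuous family of matrices.

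\begin{lem}
\label{matrices}
Let $B$ be a compact metrizable space and $A:B\to\Hom(\R^p,\R^d)$ a continuous map. Let $p\le d$ and $0\le m\le d$. Put
\begin{align*}
Y&=\{(b,L)\in B\times G(d,m):\im A_b\subseteq L\},\\
W_j&=\{(b,K)\in B\times G(p,p-j):K\subseteq\ker A_b\}.
\end{align*}
Then
$$
H^*(Y)\cong\bigoplus_{j\in J}H^*(W_j)\otimes H^*(G(d-p,m-j))\langle(m-j)(p-j)\rangle,
$$
where $J=\{j:0\le j\le\min(m,p),\ m-j\le d-p\}$.
\end{lem}

\begin{proof}
We construct a morphism in the derived category of sheaves on $B$, and check on stalks that it is an isomorphism. For the formalism see~\cite[Chapters~II and~III]{ks}. Write $\kk=\mathbb Z_2$, and let $\tau:Y\to B$ and $\delta_j:W_j\to B$ be the projections.

\smallskip
\emph{The morphism.} Fix $j\in J$ and put $c=p-j$. Let $\nu$ be a symbol of length $m-j$ with entries at most $d-p-m+j$. Such symbols index the Schubert basis of $H^*(G(d-p,m-j))$.

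Let $V=Y\times G(p,c)$, with projection $\sigma:V\to B$. The bundle $\Hom(K,\gamma)$ over $V$ has rank $cm$ and a section $(b,L,K)\mapsto A_b|_K$. The zero set of this section is $Z=Y\times_BW_j$. The pullback of the Thom class by the section lies in the cohomology with supports $H^{cm}_Z(V)$. In other words, it is a morphism $\kk_Z\to\kk_V[cm]$. Let $\Phi_{j,\nu}$ be the composition
\begin{multline*}
\mathbf R\delta_{j*}\kk_{W_j}\longrightarrow \mathbf R\sigma_*\kk_Z\longrightarrow \mathbf R\sigma_*\kk_V[cm]\\
\longrightarrow \mathbf R\tau_*\kk_Y[c(m-j)]\longrightarrow \mathbf R\tau_*\kk_Y[c(m-j)+|\nu|].
\end{multline*}
The four arrows are the pullback along $Z\to W_j$, the morphism just defined, integration over the closed $cj$-manifold $G(p,c)$, and multiplication by $s_\nu(\gamma)$. Together the $\Phi_{j,\nu}$ give
$$
\Phi:\bigoplus_{j,\nu}\mathbf R\delta_{j*}\kk_{W_j}[-(m-j)(p-j)-|\nu|]\longrightarrow \mathbf R\tau_*\kk_Y.
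$$
If $\Phi$ is an isomorphism, the lemma follows by taking hypercohomology over $B$. All our maps are proper. By proper base change and the naturality of the Thom class, the stalk of $\Phi$ at $b$ is given by the same four operations on the cohomology of the fibers over $b$.

\smallskip
\emph{The stalks.} Let $I=\im A_b$ and $r=\dim I$. If $r>m$, then all the fibers are empty. Let $r\le m$. The fiber $Y_b$ is $G(d-r,m-r)$, and on it $\gamma=I\oplus\gamma'$, where $\gamma'$ is its own tautological bundle. The fiber $(W_j)_b$ is empty for $j<r$. For $j\ge r$ it is the Grassmannian of $c$-subspaces of $\ker A_b$. Its cohomology has the basis $s_\mu(\ker A_b/K)$, where $\mu$ has length $j-r$ and entries at most $c$.

Over $b$, our section takes values in the first summand of
$$
\Hom(K,\gamma)=\Hom(K,I)\oplus\Hom(K,\gamma').
$$
As a section of $\Hom(K,I)$ it is transverse to zero. Indeed, at a zero its derivative along $G(p,c)$ is the map $\Hom(K,\R^p/K)\to\Hom(K,I)$ induced by the surjection $A_b:\R^p/K\to I$. Since Thom classes are multiplicative, the second arrow is multiplication by $e(\Hom(K,\gamma'))$ followed by the Gysin map of the submanifold $Y_b\times(W_j)_b\subseteq Y_b\times G(p,c)$. This Gysin map, followed by the third arrow, is integration over $(W_j)_b$.

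Now apply Lemma~\ref{gysin}(b), with $m-r$ and $j-r$ in place of $m$ and $j$, and then~\eqref{leading}. We find that $\Phi_{j,\nu}$ sends $s_\mu(\ker A_b/K)$ to
\begin{equation}
\label{stalk}
s_\nu(\gamma')\,s_{(\mu,c^{m-j})}(\gamma')=[\mu,\nu+c]+\text{lower terms}.
\end{equation}

The Schubert basis of $H^*(Y_b)$ is indexed by the symbols $\kappa$ of length $m-r$ with entries at most $d-m$. Each $(\mu,\nu+c)$ is such a symbol. We claim that each $\kappa$ arises from exactly one triple $(j,\mu,\nu)$.

To have $\kappa=(\mu,\nu+p-j)$, the first $j-r$ entries of $\kappa$ must be at most $p-j$, and the others must be at least $p-j$. Since $\kappa_i+i$ is strictly increasing, this is equivalent to
$$
j-r=\#\{i:\kappa_i+i\le p-r\}.
$$
So $\kappa$ determines $j$, and then $\mu$ and $\nu$. This $j$ satisfies $r\le j\le\min(m,p)$. It also satisfies $m-j\le d-p$: this is clear for $j=m$, and for $j<m$ it follows from $p-j\le\kappa_{j-r+1}\le d-m$. So $j\in J$. The entries of $\nu$ are at most $d-m-(p-j)$, as required. This proves the claim.

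By~\eqref{stalk}, the stalk of $\Phi$ has in each degree a square matrix that is unitriangular with respect to the dominance order. Hence $\Phi$ is an isomorphism.
\end{proof}

For $p\le d$, apply Lemma~\ref{matrices} to $B=P$ and the maps $A_a$ of Section~\ref{spaces-sec}. Together with Lemma~\ref{models}, this gives the first formula of the theorem.

For $p\ge d$, apply it to the adjoint maps $A_a^*:\R^d\to E$. We have $\im A_a^*\subseteq K^\perp$ exactly when $K\subseteq\ker A_a$, and $L^\perp\subseteq\ker A_a^*$ exactly when $\im A_a\subseteq L$. So the spaces $Y$ and $W_j$ of the lemma become $W_m(\F)$ and $Y_j(\F)$, respectively, and the second formula follows. \qed

\section{Transversals forced by cohomology of high degree}
\label{dimension-sec}

Theorem~\ref{decomposition} gives a criterion that depends only on the topological space $\T_m(\F)$, and not on its map to the Grassmannian.

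\begin{cor}
\label{high-degree}
Let $0\le\rho<m$ and $1\le k\le d-m$, and let $\F$ be a family of $\rho+k+1$ sets in $\R^d$. If $H^i(\T_m(\F))\ne0$ for some
$$
i>(m-\rho-1)(d-m)+(\rho+1)(k-1),
$$
then $\F$ has a $\rho$-transversal. When $d-m>(\rho+1)(k-1)$, the converse also holds.
\end{cor}

For instance ($\rho=1$, $m=k=2$, $d=5$), four compact convex sets in $\R^5$ have a line transversal if and only if their space of $2$-transversals has nonzero cohomology in some degree above $2$.

\begin{proof}[Proof of Corollary~\ref{high-degree}]
Here $p=\rho+k<d$. Suppose that there is no $\rho$-transversal. Then only the terms with $j\ge\rho+1$ occur in the first formula of Theorem~\ref{decomposition}. The space $\D_j(\F)$ is a compact subset of a manifold of dimension $j(p-j)$. So the $j$th term vanishes above the degree
$$
j(p-j)+(m-j)(d-p-m+j)+(m-j)(p-j)=m(d-m)-j(d-m-p+j).
$$
For $j\ge\rho+1$ we have $d-m-p+j>0$, so this expression decreases with $j$. Its value at $j=\rho+1$ is $(m-\rho-1)(d-m)+(\rho+1)(k-1)$. This proves the first claim.

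If there is a $\rho$-transversal, then $[0^\rho,(d-m)^{m-\rho}]$ is nonzero on $\T_m(\F)$ by Theorem~\ref{truncation}. Its degree $(m-\rho)(d-m)$ exceeds the stated bound when $d-m>(\rho+1)(k-1)$.
\end{proof}

\section{The case of small $d$}
\label{small-sec}

It is tempting to expect that Corollary~\ref{any-size} is optimal for every $d\ge m+k$. This is false. In a space of small dimension, the transversals to the parts of $\F$ can be moved until their joint affine hull loses further dimensions.

\begin{thm}
\label{small-d}
Let $\F$ be a family of $n$ sets in $\R^d$ with a topological $\rho$-transversal of index $(m,k)$. Suppose that integers $g\ge2$ and $h\ge1$ satisfy
$$
n\ge g(\rho+k+h+1)\quad\text{and}\quad n\ge d+h+1.
$$
Then $\F$ has a transversal of dimension at most $n-gk-h-1$.
\end{thm}

As a particular case, take $k=1$, $g=2$ and $h=d-2\rho-3\ge1$. Then $2(d-\rho-1)$ sets in $\R^d$ with a topological $\rho$-transversal of index $(d-1,1)$ have a $(d-2)$-transversal. Corollary~\ref{any-size} allows only $d-1+\lfloor(d-1)/(\rho+1)\rfloor$ sets. For example, eight sets in $\R^6$ with a topological $1$-transversal of index $(5,1)$ always have a $4$-transversal, while by Corollary~\ref{any-size} the same statement is false in $\R^d$ for large $d$.

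\begin{proof}[Proof of Theorem~\ref{small-d}]
Put $t=n-gk-h-1$ and $j=\rho+h$. Then $t\ge g(\rho+1)+(g-1)h-1\ge j$. Since $\T_m(\F)\ne\emptyset$, we may assume that $t<m$, and so $j<m$. Choose disjoint subfamilies $\F_1,\ldots,\F_g$, each with $j+k+1$ members.

The class $[0^\rho,k^{m-\rho}]$ is nonzero on $\T_m(\F_l)\supseteq\T_m(\F)$, and hence on $Y_m(\F_l)$. Lemma~\ref{gysin}(b) with $c=k$ and $\mu=(0^\rho,k^h)$ shows that
$$
s_\mu(Q)\,e(\Hom(K,\gamma))\ne0\quad\text{on}\quad Y_m(\F_l)\times G(j+k,k),
$$
and $s_\mu(Q)=e(K)^h$ by~\eqref{rectangle}. By Lemma~\ref{zero-set}, $e(K)^h$ is nonzero on the zero set of the section $(a,L,K)\mapsto A_a|_K$. This zero set projects to $W_j(\F_l)$. So the tautological bundle $K_l$ of rank $k$ over $W_j(\F_l)$ satisfies $e(K_l)^h\ne0$.

Let $X=W_j(\F_1)\times\dots\times W_j(\F_g)$, and fix a point in each set of $\F$ outside the chosen subfamilies. Each point of $X$ then determines, continuously, a point $a\in P$ for the whole family and a subspace
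$$
K=K_1\oplus\dots\oplus K_g\subseteq\ker A_a\subseteq E.
$$
The sum is direct because the summands are supported on disjoint sets of coordinates. The bundle $\xi=E/K$ over $X$ has rank $n-1-gk=t+h$. By~\eqref{rectangle} and the K\"unneth formula,
$$
s_{(0^t,(gk)^h)}(\xi)=e(K)^h=e(K_1)^h\times\dots\times e(K_g)^h\ne0.
$$
The maps $A_a$ induce a morphism $\xi\to X\times\R^d$. Since $d\le n-h-1=gk+t$, we can apply Lemma~\ref{degeneracy} to its adjoint, with $d$ in place of $p$ and $t$ in place of $\rho$. So some $A_a$ has rank at most $t$, and $\aff\{a_1,\ldots,a_n\}$ is the required transversal.
\end{proof}

We do not know whether Theorem~\ref{small-d} is sharp. Nor do we know the least $d$ for which Corollary~\ref{any-size} becomes optimal, since the dimension of our counterexamples comes from a compactness argument.

\end{document}
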